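\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

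\begin{document}

\title[Optimal complexity of Langevin AIS]
{Optimal complexity of Langevin AIS for multimodal distributions on~$\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time complexity of annealed importance sampling (AIS) with
overdamped Langevin moves for a Gibbs measure $\pi_\epsilon\propto e^{-U/\epsilon}$
on~$\R^d$ as $\epsilon\to0$. If the global minima of~$U$ are nondegenerate points,
or nondegenerate manifolds, then accuracy~$\delta$ is reached at total cost
$O(\delta^{-2}\log^2(1/\epsilon))$. The best earlier bound was of order
$\delta^{-2}\epsilon^{-2}$. It required nondegeneracy of all critical points and
wells of comparable mass, and we need neither. The new bound is optimal: for every
confining Morse potential with bounded Hessian, no choice of temperatures, running
times and sample size improves on it by more than a constant factor. For real
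analytic potentials with arbitrarily degenerate minima we obtain the cost
$O(\delta^{-2}\epsilon^{-a})$ with $a=a(U)<1$, and we show that no single exponent
below~$1$ works for all of them. The upper bounds rest on a Hardy inequality at the
global minima, and the lower bound on an integration by parts formula for the
logarithm of the importance weight.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the algorithm (Section~\ref{ss:main-results}) and summarize what
we prove about it (Section~\ref{ss:informal}). Earlier work is discussed in
Section~\ref{ss:related}, and Section~\ref{ss:plan} is a guide to the remaining
sections.

\subsection{Main results}\label{ss:main-results}
An energy $U\colon\R^d\to[0,\infty)$ has the Gibbs measures
\[
  \pi_\epsilon=\frac{\tilde\pi_\epsilon}{Z_\epsilon},\qquad
  \tilde\pi_\epsilon=e^{-U/\epsilon}\,dx,\qquad
  Z_\epsilon=\int_{\R^d}e^{-U/\epsilon}\,dx .
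\]
The measure~$\pi_\epsilon$ is invariant for the overdamped Langevin diffusion
\begin{equation}\label{e:langevin}
  dY_t=-\nabla U(Y_t)\,dt+\sqrt{2\epsilon}\,dB_t .
\end{equation}
If~$U$ has several wells, however, this diffusion needs a time exponential
in~$1/\epsilon$ to travel between them. Annealed importance sampling~\cite{Neal01}
does not wait for such crossings. It cools the diffusion quickly and corrects the
resulting bias with a weight. It was recently shown in~\cite{AIJSW26,Son26b} that
this brings the cost down to order~$\epsilon^{-2}$. We show that the true order
is~$\log^2(1/\epsilon)$.

\subsubsection{Langevin annealed importance sampling}
Algorithm~\ref{a:ais} is the one studied in~\cite{AIJSW26,Son26b}, except that the
running time is allowed to depend on the level. We take the initial temperature to
be~$1$. Any other value~$\bar\epsilon$ reduces to this one when~$U$ is replaced
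by~$U/\bar\epsilon$ and time is rescaled.

\begin{algorithm}[H]
\caption{Langevin AIS}\label{a:ais}
\begin{algorithmic}[1]
\Require Temperatures $1=\epsilon_1>\dots>\epsilon_{K+1}=\epsilon$, times
  $T_1,\dots,T_K>0$, a point~$X_0$.
\State $\tilde w_0\gets1$
\For{$k=1,\dots,K$}
  \State Run~\eqref{e:langevin} at temperature~$\epsilon_k$ for time~$T_k$
    from~$X_{k-1}$, and call the endpoint~$X_k$.
  \State $\tilde w_k\gets\tilde w_{k-1}
    \exp\bigl(-(\epsilon_{k+1}^{-1}-\epsilon_k^{-1})U(X_k)\bigr)$
\EndFor
\State \Return $(X_K,\tilde w_K)$
\end{algorithmic}
\end{algorithm}

We perform~$N$ runs, driven by Brownian motions that are independent of each other
and of the starting points $X_0^1,\dots,X_0^N$, and we form
\[
  \mu_N=\sum_{i=1}^N w^i\delta_{X_K^i},\qquad
  w^i=\frac{\tilde w_K^i}{\sum_{j=1}^N\tilde w_K^j}.
\]
With the notation $\ip{f,\mu}=\int f\,d\mu$, we say that~$\mu_N$ has
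\emph{accuracy~$\delta$} if
\begin{equation}\label{e:accuracy}
  \norm{\ip{f,\mu_N-\pi_\epsilon}}_{L^2(\P)}\le\delta\norm f_\infty
  \quad\text{for every bounded measurable } f .
\end{equation}
The \emph{cost} is the total simulated time. Throughout, we write
\[
  \tau=T_1+\dots+T_K,\qquad L=\log(1/\epsilon),
\]
so that the~$N$ runs cost~$N\tau$. The error criterion and the measure of cost are
those of~\cite{Son26b}.

\subsection{Informal statement of main result}\label{ss:informal}
The three parts of the following theorem are made precise in
Theorem~\ref{t:upper}, in Theorem~\ref{t:lower}, and in Section~\ref{s:degenerate}.

\begin{theorem}[Informal]\label{t:informal}
Let~$U$ be a confining potential, and let $\epsilon,\delta\in(0,1/2]$. The
constants $C,c>0$ below depend only on~$U$.
\begin{enumerate}
\item Suppose that the global minima of~$U$ are nondegenerate. Then
\[
  K=\lceil\log^2(1/\epsilon)\rceil,\qquad \epsilon_k=\epsilon^{(k-1)/K},\qquad
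  T_k=1,\qquad N=\lceil C\delta^{-2}\rceil
\]
give accuracy~$\delta$, after a burn-in at temperature~$1$. The cost is
$O(\delta^{-2}\log^2(1/\epsilon))$.
\item Suppose that~$U$ is a Morse function with bounded Hessian. Then every choice
of parameters with $T_1\ge1$ that gives accuracy~$\delta$ costs at least
$c\,\delta^{-2}\log^2(1/\epsilon)$.
\item Suppose only that~$U$ is real analytic near its global minima. Then
accuracy~$\delta$ is reached at cost $O(\delta^{-2}\epsilon^{-a})$ for some
$a=a(U)<1$. There are polynomials that force~$a$ to be arbitrarily close to~$1$.
\end{enumerate}
\end{theorem}

\subsection{Relation to previous work}\label{ss:related}
The closest results are those of Agarwal, Iyer, Jameson, Son and
Wimmer~\cite{AIJSW26} on the torus and of Son~\cite{Son26b} on~$\R^d$. Both space
the inverse temperatures linearly and take~$K$ and~$T_k$ of order~$1/\epsilon$,
which gives the cost~$\delta^{-2}\epsilon^{-2}$ up to logarithms. Both assume
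that~$U$ is at least~$C^6$, that all its critical points are nondegenerate, and that
every well keeps a fixed share of the mass down to the target temperature. For a
fixed potential and $\epsilon\to0$, the last condition forces all local minima to
have the same depth. These papers followed the bound of order roughly~$\epsilon^{-4}$
of Han, Iyer and Slep\v cev~\cite{HIS25} for sequential Monte Carlo. For tempering
chains, relaxation times polynomial in~$1/\epsilon$ are proved
in~\cite{Son26a,Rudzis26}. We know of no earlier polylogarithmic bound for an
annealing method on general multi-well potentials, and of no earlier matching lower
bound.

The order~$\log^2(1/\epsilon)$ is what idealized models predict. Neal~\cite{Neal01}
already discussed geometric spacing under perfect mixing. Under idealized mixing
assumptions the required number of levels is governed by the square of a length of
the annealing path~\cite{SBCD24}, in line with the theory of thermodynamic
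length~\cite{SB83}, and in our setting that length is of order~$\log(1/\epsilon)$.
The diffusion~\eqref{e:langevin} is very far from mixing perfectly, so these
arguments do not apply to it. Guo, Tao and Chen~\cite{GTC25} make no mixing
assumption and bound the cost of estimating~$Z_\epsilon$ by the Wasserstein action of
the annealing path. That action also pays for transporting mass from one well to
another, which the weights make unnecessary.

The proofs in~\cite{AIJSW26,Son26b} let the diffusion relax inside the wells at every
level, and they need uniform bounds on the eigenfunctions of its generator. We
instead propagate the second moment of the weight in~$L^2$. Estimates of this type
for Feynman--Kac propagators were derived from global or local mixing
in~\cite{EM13,Schweizer12}. Here mixing is replaced by a Hardy inequality, which
says that a function of small Dirichlet energy cannot have much less potential
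energy than equipartition prescribes. It involves only the global minima, and this is
why the other critical points and the masses of the wells play no role. We prove it
by the classical vector field method (see, e.g.,~\cite{Mitidieri00}). The field is
akin to the escort fields of~\cite{VJ08}, but it appears only in the proof.

For the lower bound it is not enough to show that the weight has large variance,
since the variance may be carried by events that a sample of size~$N$ never sees;
see~\cite{CD18} for a discussion. We work with the normalized weights themselves and
integrate by parts, as is customary for Gibbs weights in spin glass
theory~\cite{Talagrand11}. The integration by parts on path space is
Bismut's~\cite{Bismut81}. Section~\ref{s:degenerate} uses resolution of
singularities, in the way that is standard for Laplace
integrals~\cite{Atiyah70,Watanabe09}.

\subsection{Plan of the paper}\label{ss:plan}
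Section~\ref{s:main} contains the assumptions, the precise results and four key
lemmas. The two lemmas behind the upper bound are proved in Section~\ref{s:hardy},
and the one behind the lower bound in Section~\ref{s:ibp}. In
Section~\ref{s:proofs} we deduce Proposition~\ref{p:moments} and
Theorems~\ref{t:upper} and~\ref{t:lower}. Degenerate minima are treated in
Section~\ref{s:degenerate}. Two standard facts, including the remaining key lemma,
are proved in Appendix~\ref{s:appendix}.

\section{Assumptions, main result and key lemmas}\label{s:main}

Here we list the hypotheses (Section~\ref{ss:assumptions}), state the upper and
lower bounds (Section~\ref{ss:statement}), and isolate the lemmas on which they rest
(Section~\ref{ss:key}). The letters~$C$ and~$c$ denote positive constants that may
change from line to line. They depend on~$U$ and~$d$, but never
on~$\epsilon$, $\delta$ or the parameters of the algorithm.

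\subsection{Assumptions}\label{ss:assumptions}
The first assumption is in force throughout.

\begin{assumption}\label{a:basic}
We have $U\in C^2(\R^d)$, $\min U=0$, $\liminf_{\abs x\to\infty}U(x)>0$ and
$Z_1<\infty$.
\end{assumption}

The set of global minima $\cM=\{U=0\}$ is then compact, and every neighborhood
of~$\cM$ contains $\{U\le u_0\}$ for some $u_0>0$. Since $Z_\epsilon<\infty$ for
$\epsilon\le1$, the diffusion~\eqref{e:langevin} does not explode. Its
semigroup~$P_\epsilon^t$ is self-adjoint on~$L^2(\tilde\pi_\epsilon)$, with Dirichlet
form
\[
  \cE_\epsilon(h)=\epsilon\int\abs{\nabla h}^2\,d\tilde\pi_\epsilon
\]
and form domain contained in~$H^1_{\mathrm{loc}}(\R^d)$; see~\cite[Chapter~3]{BGL14}.
The upper bound requires the following Morse--Bott condition, which concerns the
global minima only.

\begin{assumption}\label{a:minima}
The set~$\cM$ is a finite disjoint union of compact connected~$C^3$ submanifolds
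without boundary, possibly of different dimensions (points are allowed). The
function~$U$ is~$C^3$ near~$\cM$, and at each $x\in\cM$ the Hessian~$D^2U(x)$ is
positive definite on the normal space.
\end{assumption}

The next assumption serves only to produce approximate samples of~$\pi_1$. It is not
needed if exact samples are available.

\begin{assumption}\label{a:infinity}
We have $\liminf_{\abs x\to\infty}\bigl(\frac12\abs{\nabla U}^2-\Delta U\bigr)>0$.
\end{assumption}

The lower bound is proved for the following potentials.

\begin{assumption}\label{a:morse}
The Hessian of~$U$ is bounded, every critical point of~$U$ is nondegenerate, and
$\liminf_{\abs x\to\infty}\abs{\nabla U(x)}>0$.
\end{assumption}

\begin{remark}[Examples]
The potentials of~\cite{Son26b} are Morse functions with
$\abs{\nabla U}\to\infty$ and $\abs{D^2U}=o(\abs{\nabla U}^2)$ at infinity, and they
grow at least linearly. They therefore satisfy
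Assumptions~\ref{a:basic}--\ref{a:infinity}. So does the potential of any Gaussian
mixture with nondegenerate global minima, whatever its weights and covariances, after
subtracting its minimum. Indeed, in that case~$\Delta U$ is bounded above and
$\abs{\nabla U}\to\infty$. All four assumptions hold for every~$C^3$ Morse function
with minimum~$0$ and bounded Hessian whose gradient tends to infinity.
\end{remark}

Assumption~\ref{a:minima} enters the proofs only through the following notion, which
also covers degenerate minima. The model is $v=x/2$ for a positive definite
quadratic form, with $\lambda=d/2$, $\theta=1$ and $\omega=0$.

\begin{definition}\label{d:field}
Let $\lambda>0$, $\theta\in(0,1]$ and $0<u_0<\liminf_{\abs x\to\infty}U$, and let
$\omega\colon(0,u_0]\to[0,\infty)$ be nondecreasing. A~$C^1$ vector field~$v$ on
$\{0<U<u_0\}$ is a \emph{$(\lambda,\theta,\omega)$-dilation field} for~$U$ if
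\begin{equation}\label{e:field}
  0\le v\cdot\nabla U\le(1+\omega(U))\,U,\qquad
  \dv v\ge\lambda-\omega(U),\qquad \abs v^2\le CU^\theta,
\end{equation}
and if, moreover, $\cM$ has Lebesgue measure zero and
\begin{equation}\label{e:Zlower}
  Z_\epsilon\ge c\,\epsilon^\lambda\quad\text{for all }\epsilon\in(0,1].
\end{equation}
\end{definition}

\subsection{Statement of the main result}\label{ss:statement}
We begin with a bound for one run, valid for every schedule. Put
\[
  \ell_k=\log\frac{\epsilon_k}{\epsilon_{k+1}},\qquad
  \hat w=\frac{Z_1}{Z_\epsilon}\tilde w_K,\qquad T_{K+1}=\infty .
\]

\begin{proposition}[Bias and variance bounds]\label{p:moments}
Let~$U$ satisfy Assumption~\ref{a:basic} and have a
$(\lambda,\theta,\omega)$-dilation field. There is a constant $C\ge1$ such that the
following holds for every choice of parameters in Algorithm~\ref{a:ais}. Let
\begin{equation}\label{e:V}
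  \cV=C\exp\biggl(C\sum_{k=1}^K\ell_k^2
    \Bigl(1+\frac{\epsilon_{k+1}^{\theta-1}}{T_{k+1}}\Bigr)
    +C\int_0^L\omega(u_0e^{-s/2})\,ds\biggr).
\end{equation}
Suppose that the law of~$X_1$ has density~$\rho$ with respect to~$\pi_1$, and let
$\chi=\norm{\rho-1}_{L^2(\pi_1)}$. Then, for every bounded measurable~$f$,
\[
  \abs[\big]{\E[\hat wf(X_K)]-\ip{f,\pi_\epsilon}}\le\chi\sqrt{\cV}\,\norm f_\infty
  \qquad\text{and}\qquad \E\,\hat w^2\le(1+\chi)\cV .
\]
\end{proposition}

We consider three ways to start the~$N$ runs. In the last two we make
Assumption~\ref{a:infinity}, and~$C_T$ is a sufficiently large constant depending
on~$U$.
\begin{enumerate}
\item[(I)] The points~$X_0^i$ are independent samples of~$\pi_1$.
\item[(II)] The points~$X_0^i$ are deterministic, and
$T_1\ge C_T\bigl(1+\log(1/\delta)+\max_iU(X_0^i)\bigr)$.
\item[(III)] $X_0^i=Y_{t_0+i}$, where~$Y$ is a single solution of~\eqref{e:langevin}
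at temperature~$1$, started at any $x\in\R^d$, and
$t_0\ge C_T\bigl(1+\log(1/\delta)+U(x)\bigr)$.
\end{enumerate}
The first is the setting of~\cite{Neal01} and the second is that of~\cite{Son26b}.
In the third, the runs share one burn-in.

\begin{theorem}[Upper bound]\label{t:upper}
Under Assumptions~\ref{a:basic} and~\ref{a:minima} there is a constant~$C_N$ with the
following property. Given $\epsilon\in(0,1/2]$ and $\delta\in(0,1]$, choose
\begin{equation}\label{e:schedule}
  K=\lceil L^2\rceil,\qquad \epsilon_k=\epsilon^{(k-1)/K},
\end{equation}
any times $T_k\ge1$, and any $N\ge C_N\delta^{-2}$. Start the runs as in
\textup{(I)}, \textup{(II)} or \textup{(III)}. Then~$\mu_N$ has accuracy~$\delta$.
Consequently
$\E\norm{\mu_N-\pi_\epsilon}_{H^{-s}}^2\le C_s\delta^2$ for every $s>d/2$,
with~$C_s$ depending only on~$s$ and~$d$.
\end{theorem}

\begin{theorem}[Lower bound]\label{t:lower}
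Under Assumptions~\ref{a:basic} and~\ref{a:morse} there is a constant $c>0$ with the
following property. Let $\epsilon\in(0,1)$ and $\delta\in(0,1/2]$. Consider any
number of levels, any temperatures, any running times with $T_1\ge1$, any~$N$, and
any starting points, which may be random and dependent. If~$\mu_N$ has
accuracy~$\delta$, then
\[
  N\tau\ge c\,\delta^{-2}\log^2(1/\epsilon).
\]
\end{theorem}

Some condition like $T_1\ge1$ is necessary, since otherwise plain importance
sampling from~$\pi_1$ would be free. In case~(I) it amounts to charging one unit for
each sample of~$\pi_1$.

\begin{remark}[Time complexity]\label{r:cost}
With the smallest admissible times and sample size, the cost in
Theorem~\ref{t:upper} is at most a constant times
\[
  \delta^{-2}L^2,\qquad
  \delta^{-2}\bigl(L^2+\log(1/\delta)+\max_iU(X_0^i)\bigr),\qquad
  \delta^{-2}L^2+U(x)
\]
in cases (I), (II) and (III), respectively. The last figure includes the time
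$t_0+N$ spent on~$Y$. Thus, for each potential satisfying
Assumptions~\ref{a:basic}--\ref{a:morse}, the optimal cost is of exact order
$\delta^{-2}\log^2(1/\epsilon)$, uniformly in $\epsilon,\delta\in(0,1/2]$.
\end{remark}

\begin{remark}[Scope]
The proof of Theorem~\ref{t:upper} works without change on the torus, and so it also
improves the bound of~\cite{AIJSW26}. For the linear spacing of inverse temperatures
used in~\cite{AIJSW26,Son26b}, the sum $\sum_k\ell_k^2$ is bounded, and
Proposition~\ref{p:moments} shows that $T_k=1$ suffices there too. As in those
papers, we do not track how the constants depend on~$U$ and~$d$, and we do not
discretize~\eqref{e:langevin}. Theorem~\ref{t:lower} is a statement about
Algorithm~\ref{a:ais} and not about all sampling methods, and we have not extended it
to potentials with unbounded Hessian.
\end{remark}

\subsection{Key lemmas}\label{ss:key}
The first lemma makes Proposition~\ref{p:moments} applicable to nondegenerate minima.

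\begin{lemma}\label{l:morse-bott}
Under Assumptions~\ref{a:basic} and~\ref{a:minima}, the potential~$U$ has a
$(\lambda,1,\omega)$-dilation field, where $\omega(s)=C\sqrt s$ and~$2\lambda$ is the
smallest codimension of a component of~$\cM$.
\end{lemma}

The second lemma is the heart of the upper bound. For constant~$g$, the ratio of its
two integrals is $Z_{\epsilon/(1+\eta)}/Z_\epsilon$, which is close
to~$e^{-\lambda\eta}$ for small~$\eta$ and~$\epsilon$. The lemma says that, once the
diffusion has acted, no other function does noticeably better.

\begin{lemma}[One-level estimate]\label{l:one-level}
Let~$U$ satisfy Assumption~\ref{a:basic} and have a
$(\lambda,\theta,\omega)$-dilation field. For all $\epsilon\in(0,1]$, $\eta,T>0$ and
$g\in L^2(\tilde\pi_\epsilon)$,
\[
  \int e^{-\eta U/\epsilon}\,(P_\epsilon^Tg)^2\,d\tilde\pi_\epsilon
  \le e^{-\lambda\eta+C\eta\cR}\int g^2\,d\tilde\pi_\epsilon,
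\]
where
\begin{equation}\label{e:R}
  \cR=\eta+\frac{\eta\,\epsilon^{\theta-1}}{T}+\sqrt\epsilon+\omega(u_0\sqrt\epsilon).
\end{equation}
\end{lemma}

The third lemma controls the burn-in. It is the only place where global mixing is
used.

\begin{lemma}[Mixing at the first level]\label{l:mixing}
Under Assumptions~\ref{a:basic} and~\ref{a:infinity} there is $\Lambda>0$ such that
$\norm{P_1^tf}_{L^2(\pi_1)}\le e^{-\Lambda t}\norm f_{L^2(\pi_1)}$ whenever
$\ip{f,\pi_1}=0$. Moreover, for $t\ge1$ the measure $P_1^t(x,\cdot)$ has a
density~$\rho$ with respect to~$\pi_1$, and
$\norm{\rho-1}_{L^2(\pi_1)}\le Ce^{U(x)/2-\Lambda t}$.
\end{lemma}

The last lemma drives the lower bound. It expresses that the law of~$\log\tilde w_K$
is spread out on the scale~$L/\sqrt\tau$, whatever the schedule.

\begin{lemma}[Integration by parts for the log-weight]\label{l:stein}
Let Assumptions~\ref{a:basic} and~\ref{a:morse} hold. Consider one run of
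Algorithm~\ref{a:ais} with $T_1\ge1$ from a deterministic point, and let
$F=\log\tilde w_K$. There are random variables~$\xi$ and $G\ge0$, measurable
functions of the starting point and the driving Brownian motion, such that
\begin{equation}\label{e:stein}
  \E[\xi\,\varphi(F)]=\E[G\,\varphi'(F)]
\end{equation}
for every $\varphi\in C^1(\R)$ with~$\varphi$ and~$\varphi'$ bounded, and
\begin{equation}\label{e:stein-bounds}
  \E\,\xi^2\le C\tau,\qquad \P(G<cL)\le\frac{C\tau}{L^2}.
\end{equation}
The constants do not depend on the starting point.
\end{lemma}

\section{The one-level estimate (Proof of Lemmas~\ref{l:morse-bott} and~\ref{l:one-level})}\label{s:hardy}

We first construct the dilation field at nondegenerate minima. We then show that any
dilation field yields a Hardy inequality (Lemma~\ref{l:hardy}), from which
Lemma~\ref{l:one-level} follows by the spectral theorem.

\begin{proof}[Proof of Lemma~\ref{l:morse-bott}]
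Since~$\cM$ is compact and~$C^3$, the nearest-point projection~$p$ onto~$\cM$ is
defined and~$C^2$ near~$\cM$ (see~\cite{Foote84}). At a point of~$\cM$, the
derivative~$Dp$ is the orthogonal projection onto the tangent space. Put $z=x-p(x)$,
$H=D^2U(p(x))$ and $v=z/2$. The vector~$z$ is normal to~$\cM$, so
$z\cdot Hz\ge c\abs z^2$. By Taylor's theorem,
\[
  U(x)=\tfrac12z\cdot Hz+O(\abs z^3),\qquad \nabla U(x)=Hz+O(\abs z^2).
\]
Hence, for small~$u_0$, on $\{U<u_0\}$ we have $c\abs z^2\le U\le C\abs z^2$ and
$v\cdot\nabla U=U+O(U^{3/2})\ge0$. Near a component of codimension~$n$,
\[
  \dv v=\tfrac12\tr(I-Dp)=\frac n2+O(\abs z)\ge\lambda-C\sqrt U .
\]
This proves~\eqref{e:field}. All components have positive codimension, so~$\cM$ is a
null set. Finally, $\{U\le\epsilon\}$ contains a tube of radius~$c\sqrt\epsilon$
around a component of codimension~$2\lambda$. Thus
$Z_\epsilon\ge e^{-1}\abs{\{U\le\epsilon\}}\ge c\epsilon^\lambda$.
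\end{proof}

For the rest of this section we fix $\epsilon,\eta,T$ as in Lemma~\ref{l:one-level}
and set
\[
  u=\frac U\epsilon,\qquad W=\frac{1-e^{-\eta u}}{\eta}.
\]
The function~$W$ is a bounded substitute for~$u$.

\begin{lemma}[Hardy inequality]\label{l:hardy}
In the setting of Lemma~\ref{l:one-level}, every~$h$ in the domain of~$\cE_\epsilon$
satisfies
\[
  (\lambda-C\cR)\int h^2\,d\tilde\pi_\epsilon
  \le\int Wh^2\,d\tilde\pi_\epsilon+\frac{2T}{\eta}\,\cE_\epsilon(h).
\]
\end{lemma}

\begin{proof}
Let
\[
  \kappa=\eta+\frac{\sqrt\epsilon}{u_0},\qquad \phi=(1-\kappa u)_+,\qquad
  \omega_\epsilon=\omega(u_0\sqrt\epsilon).
\]
The support of~$\phi$ is a compact subset of $\{U<u_0\sqrt\epsilon\}$, so
$\omega(U)\le\omega_\epsilon$ at all its points outside~$\cM$. Since~$W$ is
increasing in~$u$ and $W\ge u-\eta u^2/2$, we have
\begin{equation}\label{e:W}
  u\phi\le W\qquad\text{and}\qquad 1-\phi=\min(\kappa u,1)\le2\kappa W .
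\end{equation}
On $\{U>0\}$ define $J=\phi e^{-u}v$, with $J=0$ where $\phi=0$.
By~\eqref{e:field} and~\eqref{e:W}, almost everywhere on $\{U>0\}$,
\begin{align}
  e^u\dv J
  &=\phi\dv v-\bigl(\phi+\kappa\one_{\{\kappa u<1\}}\bigr)\frac{v\cdot\nabla U}\epsilon
  \notag\\
  &\ge\lambda(1-2\kappa W)-\omega_\epsilon-(1+\omega_\epsilon)(1+2\kappa)W
  \notag\\
  &\ge\lambda-C\cR-(1+C\cR)W .\label{e:divJ}
\end{align}
In the last step we used $\kappa+\omega_\epsilon\le C\cR$ and
$\omega_\epsilon\le\omega(u_0)$.

For $r>0$ let $\zeta_r=\min\{1,(U/r-1)_+\}$. The field~$\zeta_rJ$ is Lipschitz with
compact support, and $J\cdot\nabla\zeta_r\ge0$ because $v\cdot\nabla U\ge0$.
Therefore
\[
  \int h^2\zeta_r\dv J\,dx\le\int h^2\dv(\zeta_rJ)\,dx
  \le2\int\abs h\,\abs{\nabla h}\,\phi\abs v\,d\tilde\pi_\epsilon .
\]
We insert~\eqref{e:divJ} and let $r\to0$. As~$W$ is bounded and~$\cM$ is a null set,
this gives
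\begin{equation}\label{e:hardy0}
  (\lambda-C\cR)\int h^2\,d\tilde\pi_\epsilon
  \le(1+C\cR)\int Wh^2\,d\tilde\pi_\epsilon
  +2\int\abs h\,\abs{\nabla h}\,\phi\abs v\,d\tilde\pi_\epsilon .
\end{equation}
By~\eqref{e:field} and~\eqref{e:W},
$\phi^2\abs v^2\le C\epsilon^\theta\phi(1+u)\le C\epsilon^\theta(1+W)$. Young's
inequality now yields
\[
  2\abs h\,\abs{\nabla h}\,\phi\abs v
  \le\frac{2T\epsilon}{\eta}\abs{\nabla h}^2
   +\frac{C\eta\,\epsilon^{\theta-1}}{T}(1+W)h^2
  \le\frac{2T\epsilon}{\eta}\abs{\nabla h}^2+C\cR(1+W)h^2 .
\]
Substitute this in~\eqref{e:hardy0} and divide by $1+C\cR$. Since
$\frac{\lambda-s}{1+s}\ge\lambda-(1+\lambda)s$ for $s\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:one-level}]
Let $h=P_\epsilon^Tg$. The spectral theorem and the inequality
$(1+2sT)e^{-2sT}\le1$ for $s\ge0$ give
\[
  \int g^2\,d\tilde\pi_\epsilon\ge\int h^2\,d\tilde\pi_\epsilon+2T\cE_\epsilon(h).
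\]
Write $1=e^{-\eta u}+\eta W$ and put $s=\eta(\lambda-C\cR)_+$. By
Lemma~\ref{l:hardy},
\begin{align*}
  \int g^2\,d\tilde\pi_\epsilon
  &\ge\int e^{-\eta u}h^2\,d\tilde\pi_\epsilon
   +\eta\Bigl(\int Wh^2\,d\tilde\pi_\epsilon+\frac{2T}\eta\cE_\epsilon(h)\Bigr)\\
  &\ge\int e^{-\eta u}h^2\,d\tilde\pi_\epsilon+s\int h^2\,d\tilde\pi_\epsilon
  \ge(1+s)\int e^{-\eta u}h^2\,d\tilde\pi_\epsilon .
\end{align*}
It remains to note that $s\le\lambda\eta$ and $\eta\le\cR$, so that
$\log(1+s)\ge s-s^2/2\ge\lambda\eta-C\eta\cR$.
\end{proof}

\section{Integration by parts for the log-weight (Proof of Lemma~\ref{l:stein})}\label{s:ibp}

We cut the time axis into at most~$C\tau$ pieces, and at the end of each piece we
push the path slightly downhill. Each push contributes a bounded amount
to~$\E\,\xi^2$. With good probability, it increases~$F$ in proportion to the growth
of the logarithm of the inverse temperature over that piece, and these growths add
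up to~$L$. The pieces are defined in Section~\ref{ss:windows}, and Lemma~\ref{l:stein}
is proved in Section~\ref{ss:stein-proof}, assuming a small ball estimate that we
establish in Section~\ref{ss:small-ball}.

Let $t_k=T_1+\dots+T_k$. Define a right-continuous nondecreasing function~$\beta$ by
$\beta(t)=1/\epsilon_k$ for $T_1+\dots+T_{k-1}\le t<t_k$, and by $\beta(t)=1/\epsilon$
for $t\ge\tau$. One run of the algorithm is realized by the solution of
\begin{equation}\label{e:sde}
  dX(t)=-\nabla U(X(t))\,dt+\sqrt{2/\beta(t)}\,dB_t,\qquad t\ge0,
\end{equation}
with $X_k=X(t_k)$, and then
\[
  F=-\int U(X(t))\,d\beta(t).
\]
Let~$(\cF_t)$ be the filtration of~$B$. Fix $M\ge1$ that bounds the operator norm
of~$D^2U$, and put $t_*=1/(4M)$. We will use the following classical formula, whose
proof is recalled in the appendix.

\begin{lemma}\label{l:bismut}
Let~$\psi$ be a Lipschitz function with compact support in $[s,\infty)$, where $s>0$.
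Let~$\Psi$ be a bounded~$C^1$ function of $X(t_1),\dots,X(t_K)$ whose gradient grows
at most linearly. Set
\[
  D_\psi\Psi=\nabla_z\Psi(X+\psi z)\big|_{z=0},\qquad
  H_\psi=\int\sqrt{\beta/2}\,\bigl(\psi'I+\psi D^2U(X)\bigr)\,dB ,
\]
where $z\in\R^d$. Then $\E[D_\psi\Psi\mid\cF_s]=\E[\Psi H_\psi\mid\cF_s]$.
\end{lemma}

\subsection{Decomposition of the time axis}\label{ss:windows}
Let $h\in(0,t_*/3]$ be a step size, to be fixed in Lemma~\ref{l:small-ball}. Call a
point~$s$ of the grid $\{\frac12+ih:i=0,1,\dots\}$ \emph{calm} if
$\beta(s+h)\le e\,\beta(s)$. The point~$\frac12$ is calm because $T_1\ge1$, and so is
every grid point in~$[\tau,\infty)$. List the calm points as
$\frac12=a_0<a_1<\dots<a_n$, stopping at the first one in~$[\tau,\infty)$, and set
\[
  b_j=\beta(a_j),\qquad m_j=\log(b_j/b_{j-1}).
\]
Then $n\le\tau/h$ and $\sum_{j=1}^nm_j=L$. Every grid point strictly between~$a_{j-1}$
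and~$a_j$ contributes more than~$1$ to~$m_j$. Hence
\begin{equation}\label{e:pieces}
  a_j-a_{j-1}\le(1+m_j)h,\qquad \log\frac{b_j}{\beta(a_j-h)}\ge\min(m_j,1).
\end{equation}
From now on we consider only the indices~$j$ with $m_j>0$.

Let~$\psi_j$ be the continuous function that equals~$1$ on $[a_j-h,a_j]$, vanishes
outside $[a_j-2h,a_j+h]$, and is linear on the two remaining intervals. Since~$a_j$
is calm, $\beta\le eb_j$ on the support of~$\psi_j$. Define
\[
  \nu_j=\int\psi_j\,d\beta,\qquad
  y_j=\frac{\sqrt{b_j}}{\nu_j}\int\psi_j(t)\,\nabla U(X(t))\,d\beta(t).
\]
By~\eqref{e:pieces},
\begin{equation}\label{e:nu}
  \nu_j\ge b_j-\beta(a_j-h)\ge\tfrac12\min(m_j,1)\,b_j .
\end{equation}
The next lemma says that~$y_j$ is rarely small, and very rarely so after a fast drop
in temperature.

\begin{lemma}[Small ball estimate]\label{l:small-ball}
There are $h\in(0,t_*/3]$ and $r_0\in(0,1]$, depending only on~$U$, such that the
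events $A_j=\{\abs{y_j}\ge r_0e^{m_j/8}\}$ satisfy
\[
  p_j:=\P\bigl(A_j^c\bigm|\cF_{a_{j-1}-t_*}\bigr)\le\tfrac12e^{-m_j/8}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{l:stein}}\label{ss:stein-proof}
Fix~$h$ and~$r_0$ as in Lemma~\ref{l:small-ball}, and abbreviate $D_j=D_{\psi_j}$ and
$H_j=H_{\psi_j}$. Note that $D_jF=-\nu_jb_j^{-1/2}y_j$. Define
\begin{gather*}
  \gamma_j=-\frac{y_j}{\sqrt{b_j(1+\abs{y_j}^2)}},\qquad
  \xi_j=\gamma_j\cdot H_j-\tr D_j\gamma_j,\\
  G_j=\gamma_j\cdot D_jF=\frac{\nu_j}{b_j}\,\frac{\abs{y_j}^2}{\sqrt{1+\abs{y_j}^2}}\ge0,
\end{gather*}
and let $\xi=\sum_j\xi_j$ and $G=\sum_jG_j$. Apply Lemma~\ref{l:bismut} to each
component of $\varphi(F)\gamma_j$ and take the trace. This gives
\begin{equation}\label{e:stein-j}
  \E[\xi_j\varphi(F)\mid\cF_{a_j-2h}]=\E[G_j\varphi'(F)\mid\cF_{a_j-2h}],
\end{equation}
and~\eqref{e:stein} follows by taking expectations and summing over~$j$.

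\medskip\noindent\textbf{The bound on~$\xi$.}
The matrix $D_jy_j=\sqrt{b_j}\,\nu_j^{-1}\int\psi_j^2D^2U(X)\,d\beta$ has norm at
most~$M\sqrt{b_j}$, and the map $y\mapsto y/\sqrt{1+\abs y^2}$ is $1$-Lipschitz.
Hence $\abs{\tr D_j\gamma_j}\le dM$. Also $\abs{\gamma_j}^2\le1/b_j$, and by It\^o's
isometry
\[
  \E\abs{H_j}^2\le\frac d2\cdot eb_j\cdot3h\,(h^{-1}+M)^2\le Cb_j .
\]
Thus $\E\,\xi_j^2\le C$. The variable~$\xi_j$ is $\cF_{a_j+h}$-measurable,
and~\eqref{e:stein-j} with $\varphi=1$ shows that $\E[\xi_j\mid\cF_{a_j-2h}]=0$.
So~$\xi_j$ and~$\xi_{j'}$ are orthogonal when $\abs{j-j'}\ge3$, and
$\E\,\xi^2\le Cn\le C\tau$.

\medskip\noindent\textbf{The bound on~$G$.}
On~$A_j$ we have $\abs{y_j}/\sqrt{1+\abs{y_j}^2}\ge r_0/\sqrt2$. By~\eqref{e:nu},
\[
  G_j\ge\frac{r_0^2}{2\sqrt2}\min(m_j,1)\,e^{m_j/8}\ge c_1m_j\quad\text{on }A_j,
  \qquad\text{where } c_1=\frac{r_0^2}{24}.
\]
Let $\Sigma_j=m_j(\one_{A_j^c}-p_j)$. Since $p_j\le1/2$,
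\[
  \frac G{c_1}\ge\sum_jm_j\one_{A_j}=\sum_jm_j(1-p_j)-\sum_j\Sigma_j
  \ge\frac L2-\sum_j\Sigma_j .
\]
By Lemma~\ref{l:small-ball}, $\E\,\Sigma_j^2\le m_j^2e^{-m_j/8}\le C$. The
variable~$\Sigma_j$ is $\cF_{a_j+h}$-measurable and has mean zero given
$\cF_{a_{j-1}-t_*}$. So~$\Sigma_j$ and~$\Sigma_{j'}$ are orthogonal when
$\abs{j-j'}\ge2+t_*/h$, and $\E(\sum_j\Sigma_j)^2\le Cn\le C\tau$. Chebyshev's
inequality gives $\P(G<c_1L/4)\le C\tau/L^2$, which completes the proof
of~\eqref{e:stein-bounds}.\qed

\subsection{Proof of Lemma~\ref{l:small-ball}}\label{ss:small-ball}
Fix~$j$ and drop it from the notation, so that $a=a_j$, $b=b_j$, $m=m_j$, and so on.
Put $s=a_{j-1}$ and $a^+=a+h$, and let~$\P'$ be the conditional probability
given~$\cF_{s-t_*}$. In this proof the constants do not depend on~$h$. We will use
$3Mh\le Mt_*=1/4$ and $e^{1/4}\le4/3$. The plan is to show that the gradient at
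time~$a^+$ is rarely small, and then to compare~$y$ with that gradient.

\medskip\noindent\textbf{Step 1: the endpoint is not concentrated.}
We claim that for all $z\in\R^d$ and $r>0$,
\begin{equation}\label{e:ball}
  \P'\bigl(\abs{X(a^+)-z}\le r\bigr)\le Cr\sqrt b\,e^{-m/4}.
\end{equation}
The vector $\mathsf g=t_*^{-1/2}(B_s-B_{s-t_*})$ is standard Gaussian. It is
independent of the path up to time~$s-t_*$, of the Brownian bridge on $[s-t_*,s]$,
and of the increments after time~$s$. Freeze these three objects, and let~$V(t)$ be
the difference of the solutions of~\eqref{e:sde} for two values~$\mathsf g$
and~$\mathsf g'$. Then $V(s-t_*)=0$, and on $[s-t_*,s]$
\[
  \abs[\Big]{V'(t)-\sqrt{2/(t_*\beta(t))}\,(\mathsf g-\mathsf g')}\le M\abs{V(t)} .
\]
Let $\sigma=\int_{s-t_*}^s\sqrt{2/(t_*\beta)}\,dt$, so that
$\sigma\ge\sqrt{2t_*/\beta(s)}=\sqrt{2t_*/b}\,e^{m/2}$. Gr\"onwall's inequality gives
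$\abs V\le\frac43\sigma\abs{\mathsf g-\mathsf g'}$ on $[s-t_*,s]$, and hence
\[
  \abs{V(s)}\ge\bigl(1-\tfrac43Mt_*\bigr)\sigma\abs{\mathsf g-\mathsf g'}
  =\tfrac23\sigma\abs{\mathsf g-\mathsf g'} .
\]
After time~$s$ we have $\abs{V'}\le M\abs V$, and~\eqref{e:pieces} gives
$M(a^+-s)\le(2+m)/12$. Thus $\abs{V(a^+)}\ge e^{-(2+m)/12}\abs{V(s)}$. It follows that
the set of~$\mathsf g$ for which $\abs{X(a^+)-z}\le r$ has diameter at most
$3re^{(2+m)/12}/\sigma$. The Gaussian measure of a set is at most its diameter, so
\eqref{e:ball} follows.

By Assumption~\ref{a:morse} the set~$\mathcal C$ of critical points is finite, and
$\abs{\nabla U}\ge c_0\min\{\dist(\cdot,\mathcal C),1\}$ for some $c_0>0$. We deduce
that, for some $C_1\ge1$ and all $R>0$,
\begin{equation}\label{e:grad-ball}
  \P'\bigl(\sqrt b\,\abs{\nabla U(X(a^+))}\le R\bigr)\le C_1Re^{-m/4}.
\end{equation}
Indeed, if $R<c_0\sqrt b$, this follows from~\eqref{e:ball} and a union bound
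over~$\mathcal C$. Otherwise $R\ge c_0e^{m/2}$, because $b\ge e^m$, and the right side
exceeds~$1$ once $C_1\ge1/c_0$.

\medskip\noindent\textbf{Step 2: comparison with the endpoint.}
For $t\in[a-2h,a^+]$ let
\[
  S_t=\sup_{t\le r\le a^+}\abs[\Big]{\int_r^{a^+}\sqrt{2/\beta}\,dB},
  \qquad\text{and put}\qquad
  \zeta=\frac{M\sqrt b}{\nu}\int\psi(t)\,S_t\,d\beta(t).
\]
By~\eqref{e:sde},
\[
  \abs{X(t)-X(a^+)}\le3h\abs{\nabla U(X(a^+))}+S_t
  +M\int_t^{a^+}\abs{X(r)-X(a^+)}\,dr .
\]
Since~$S_t$ is nonincreasing in~$t$, Gr\"onwall's inequality, run backward
from~$a^+$, gives
\[
  \abs{\nabla U(X(t))-\nabla U(X(a^+))}\le M\abs{X(t)-X(a^+)}
  \le\tfrac13\abs{\nabla U(X(a^+))}+\tfrac43MS_t .
\]
Averaging against $\nu^{-1}\psi\,d\beta$, we obtain
\begin{equation}\label{e:y-lower}
  \abs y\ge\tfrac23\sqrt b\,\abs{\nabla U(X(a^+))}-\tfrac43\zeta .
\end{equation}

To estimate~$\zeta$ we use the inequality
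\begin{equation}\label{e:average}
  \int\psi\,\beta^{-1/2}\,d\beta\le4\nu b^{-1/2}.
\end{equation}
The jump times~$t$ with $\beta(t)\ge b/4$ contribute at most $2\nu b^{-1/2}$ to the
left side. If there are other jump times, let $t'<a$ be the last of them. As~$\psi$
is nondecreasing on $[0,a]$, their contribution is at most
$\psi(t')\int_0^{b/4}r^{-1/2}\,dr=\psi(t')\sqrt b$, while
$\nu\ge\psi(t')(b-\beta(t'))\ge\frac34b\,\psi(t')$. This proves~\eqref{e:average}.

Doob's inequality gives $\norm{S_t}_{L^2(\P)}\le4\sqrt{6dh/\beta(t)}$. By Minkowski's
inequality and~\eqref{e:average}, $\E\,\zeta^2\le Ch$. Moreover~$\zeta$ is independent
of~$\cF_{s-t_*}$, because $a-2h\ge s-t_*$.

\medskip\noindent\textbf{Step 3: choice of the constants.}
By~\eqref{e:y-lower}, if $\abs y<R$, then either $\zeta>3R/4$ or
$\sqrt b\,\abs{\nabla U(X(a^+))}<3R$. Taking $R=r_0e^{m/8}$ and
using~\eqref{e:grad-ball}, we get
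\[
  \P'(\abs y<R)\le3C_1r_0e^{-m/8}+Chr_0^{-2}e^{-m/4}.
\]
We choose $r_0=1/(12C_1)$, and then $h\le t_*/3$ so small that $Chr_0^{-2}\le1/4$.
\qed

\section{Proof of Proposition~\ref{p:moments} and Theorems~\ref{t:upper} and~\ref{t:lower}}\label{s:proofs}

We now assemble the key lemmas. Iterating the one-level estimate gives
Proposition~\ref{p:moments}, and hence the upper bound. For the lower bound, we show
that accuracy forces the normalized weights to be evenly spread, and that
Lemma~\ref{l:stein} limits how evenly spread they can be.

\begin{proof}[Proof of Proposition~\ref{p:moments}]
Let $\Delta_k=\epsilon_{k+1}^{-1}-\epsilon_k^{-1}$. Define $g_{K+1}=1$ and,
for $1\le k\le K$,
\[
  g_k=e^{-2\Delta_kU}\,P_{\epsilon_{k+1}}^{T_{k+1}}g_{k+1},
\]
where the semigroup factor is~$1$ for $k=K$. By the Markov property,
$g_1(x)=\E[\tilde w_K^2\mid X_1=x]$. Put
$\eta_k=3\Delta_k\epsilon_{k+1}=3(1-e^{-\ell_k})$. Since
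$\tilde\pi_{\epsilon_k}=e^{\Delta_kU}\tilde\pi_{\epsilon_{k+1}}$,
\[
  \int g_k^2\,d\tilde\pi_{\epsilon_k}
  =\int e^{-\eta_kU/\epsilon_{k+1}}
   \bigl(P_{\epsilon_{k+1}}^{T_{k+1}}g_{k+1}\bigr)^2\,d\tilde\pi_{\epsilon_{k+1}} .
\]
We apply Lemma~\ref{l:one-level}, letting $T\to\infty$ when $k=K$, and we use
$3\ell_k-\frac32\ell_k^2\le\eta_k\le3\ell_k$. This gives
\[
  \int g_k^2\,d\tilde\pi_{\epsilon_k}
  \le e^{-3\lambda\ell_k+CE_k}\int g_{k+1}^2\,d\tilde\pi_{\epsilon_{k+1}},
\]
where
\[
  E_k=\ell_k^2\Bigl(1+\frac{\epsilon_{k+1}^{\theta-1}}{T_{k+1}}\Bigr)
   +\ell_k\bigl(\sqrt{\epsilon_{k+1}}+\omega(u_0\sqrt{\epsilon_{k+1}})\bigr).
\]
Multiplying these inequalities and using $\sum_k\ell_k=L$, we find
$\int g_1^2\,d\tilde\pi_1\le Z_\epsilon\,\epsilon^{3\lambda}\exp(C\sum_kE_k)$. The
second terms of the~$E_k$ form a lower Riemann sum of a nonincreasing function, so
they add up to at most
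\[
  \int_0^L\bigl(e^{-s/2}+\omega(u_0e^{-s/2})\bigr)\,ds
  \le2+\int_0^L\omega(u_0e^{-s/2})\,ds .
\]
Therefore $\hat g(x)=\E[\hat w^2\mid X_1=x]=(Z_1/Z_\epsilon)^2g_1(x)$ satisfies
\begin{equation}\label{e:ghat}
  \norm{\hat g}_{L^2(\pi_1)}
  \le\Bigl(\frac{Z_1\epsilon^\lambda}{Z_\epsilon}\Bigr)^{3/2}
   \exp\Bigl(C\sum_kE_k\Bigr)\le\cV,
\end{equation}
where the last step uses~\eqref{e:Zlower}. By the Cauchy--Schwarz inequality,
$\E\,\hat w^2=\ip{\rho\hat g,\pi_1}\le(1+\chi)\cV$.

For the bias, let $\Gamma(x)=\E[\hat wf(X_K)\mid X_1=x]$. The $k$th reweighting turns
$\tilde\pi_{\epsilon_k}$ into~$\tilde\pi_{\epsilon_{k+1}}$, which the next move
preserves. This gives the identity $\ip{\Gamma,\pi_1}=\ip{f,\pi_\epsilon}$
of~\cite{Neal01}. The bias therefore equals $\ip{(\rho-1)\Gamma,\pi_1}$. Since
$\Gamma^2\le\norm f_\infty^2\,\hat g$, the bound~\eqref{e:ghat} shows that it is at
most $\chi\sqrt\cV\norm f_\infty$ in absolute value.
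\end{proof}

The passage from one run to~$N$ runs is stated separately, because we need it again
in Section~\ref{s:degenerate}.

\begin{lemma}\label{l:many-runs}
In the setting of Proposition~\ref{p:moments}, let $\delta\in(0,1]$ and
$N\ge C\cV\delta^{-2}$, with~$C$ large enough. Start the runs as in \textup{(I)}, as
in \textup{(III)}, or as in \textup{(II)} with~$\delta/\cV$ in place of~$\delta$.
Then~$\mu_N$ has accuracy~$\delta$.
\end{lemma}

\begin{proof}
For bounded~$f$ let $\mathsf e(f)=\frac1N\sum_i\hat w^if(X_K^i)-\ip{f,\pi_\epsilon}$.
Then
\begin{equation}\label{e:ratio}
  \ip{f,\mu_N-\pi_\epsilon}=\mathsf e(f)-\mathsf e(1)\ip{f,\mu_N},
  \qquad \abs{\ip{f,\mu_N}}\le\norm f_\infty .
\end{equation}

\noindent\textbf{Cases (I) and (II).}
The runs are independent. For each of them $\chi\le\delta/(4\sqrt\cV)\le1$, trivially
in case~(I) and by Lemma~\ref{l:mixing} in case~(II). By
Proposition~\ref{p:moments}, if $N\ge32\cV\delta^{-2}$, then
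\[
  \norm{\mathsf e(f)}_{L^2(\P)}
  \le\Bigl(\sqrt{2\cV/N}+\frac\delta4\Bigr)\norm f_\infty\le\frac\delta2\norm f_\infty .
\]
Together with~\eqref{e:ratio}, this gives~\eqref{e:accuracy}.

\noindent\textbf{Case (III).}
Suppose first that~$Y$ is stationary. The variables
$\Phi_i=\hat w^if(X_K^i)-\ip{f,\pi_\epsilon}$ are then centered, with
$\E\,\Phi_i^2\le\cV\norm f_\infty^2$, and they are conditionally independent
given~$Y$. Let $\Gamma(x)=\E[\Phi_i\mid X_0^i=x]$. For $i\ne j$, Lemma~\ref{l:mixing}
gives
\[
  \E[\Phi_i\Phi_j]=\ip{\Gamma\,P_1^{\abs{i-j}}\Gamma,\pi_1}
  \le e^{-\Lambda\abs{i-j}}\,\cV\norm f_\infty^2 .
\]
Hence $\E\,\mathsf e(f)^2\le C\cV\norm f_\infty^2/N$. By~\eqref{e:ratio}, the mean
square error of~$\mu_N$ is at most $\delta^2\norm f_\infty^2/4$ for~$N$ as in the
statement. In general, Lemma~\ref{l:mixing} shows that the density~$\rho$
of~$Y_{t_0}$ satisfies $\norm{\rho-1}_{L^1(\pi_1)}\le\delta^2/8$. The squared error
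never exceeds $4\norm f_\infty^2$, so its mean differs from the stationary one by at
most $\delta^2\norm f_\infty^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
By Lemma~\ref{l:morse-bott} we may take $\theta=1$ and $\omega(s)=C\sqrt s$, so the
integral in~\eqref{e:V} is bounded. For the schedule~\eqref{e:schedule} we have
$\ell_k=L/K$, and the sum in~\eqref{e:V} is at most $2L^2/K\le2$. Thus $\cV\le C$, and
Lemma~\ref{l:many-runs} gives accuracy~$\delta$. For the last assertion,
apply~\eqref{e:accuracy} to the real and imaginary parts of
$x\mapsto e^{-2\pi i\,k\cdot x}$ and integrate against $(1+\abs k^2)^{-s}\,dk$.
\end{proof}

We turn to the lower bound. Let
\[
  q=\E\sum_{i=1}^N(w^i)^2
\]
be the mean reciprocal of the effective sample size. By the Cauchy--Schwarz
inequality, any random variables $\Phi_1,\dots,\Phi_N$ satisfy
\begin{equation}\label{e:cs}
  \E\sum_iw^i\Phi_i\le\Bigl(q\sum_i\E\,\Phi_i^2\Bigr)^{1/2}.
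\end{equation}

\begin{lemma}\label{l:ess}
If~$\mu_N$ has accuracy~$\delta$, then $q\le\delta^2$.
\end{lemma}

\begin{proof}
Split~$\R^d$ into Borel sets $Q_1,\dots,Q_n$ of $\pi_\epsilon$-measure~$1/n$.
Average the square of~\eqref{e:accuracy} over the~$2^n$ functions
$f=\sum_j\pm\one_{Q_j}$. The result is
\[
  \delta^2\ge\E\sum_j\Bigl(\mu_N(Q_j)-\frac1n\Bigr)^2
  =\E\sum_j\mu_N(Q_j)^2-\frac1n\ge q-\frac1n ,
\]
and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $F^i,\xi^i,G^i$ be the variables of Lemma~\ref{l:stein} for the $i$th run.
Condition on all starting points and on all runs but the $i$th. Then
$w^i=\varphi(F^i)$, where $\varphi(y)=e^y/(e^y+S)$ and
$S=\sum_{j\ne i}\tilde w_K^j$ is fixed. Since $\varphi'=\varphi(1-\varphi)$, the
identity~\eqref{e:stein}, followed by~\eqref{e:cs} and~\eqref{e:stein-bounds}, gives
\[
  \E\sum_iG^iw^i(1-w^i)=\E\sum_i\xi^iw^i\le\sqrt{CN\tau q}\,.
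\]
On the other hand, $G^i\ge0$. Using~\eqref{e:cs} and~\eqref{e:stein-bounds} again,
\begin{align*}
  \E\sum_iG^iw^i(1-w^i)
  &\ge cL\Bigl(\E\sum_iw^i(1-w^i)-\E\sum_iw^i\one_{\{G^i<cL\}}\Bigr)\\
  &\ge cL\Bigl(1-q-\frac{\sqrt{CN\tau q}}{L}\Bigr).
\end{align*}
Hence $(1-q)^2L^2\le CN\tau q$. By Lemma~\ref{l:ess}, $q\le\delta^2\le1/4$, and the
theorem follows.
\end{proof}

\section{The degenerate case}\label{s:degenerate}

In this section we drop nondegeneracy altogether and assume analyticity instead. The
diffusion is slow near a flat minimum, so a polylogarithmic cost is no longer
possible in general. The cost nevertheless stays below~$1/\epsilon$ in every
dimension. We state the results and reduce the upper bound to the existence of a
dilation field, which is constructed in Section~\ref{ss:analytic}. Sharpness is
proved in Section~\ref{ss:flat}.

\begin{theorem}[Analytic potentials]\label{t:analytic}
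Let~$U$ satisfy Assumption~\ref{a:basic} and be real analytic near~$\cM$. There are
$\theta\in(0,1)$ and $C>0$ with the following property. Given $\epsilon\in(0,1/2]$ and
$\delta\in(0,1]$, use the temperatures~\eqref{e:schedule}, the times
\begin{equation}\label{e:times}
  T_1=1,\qquad T_k=\frac LK\,(\epsilon\,\epsilon_k)^{(\theta-1)/2}\quad(2\le k\le K),
\end{equation}
and $N=\lceil C(1+L)^C\delta^{-2}\rceil$ runs, started as in \textup{(I)} or
\textup{(III)}. Then~$\mu_N$ has accuracy~$\delta$, and
$N\tau=O(\delta^{-2}\epsilon^{-a})$ for every $a>1-\theta$.
\end{theorem}

In particular, this covers every finite Gaussian mixture, with no condition on its
parameters. The next result shows that the exponent cannot be kept away from~$1$.

\begin{proposition}[Flat minima]\label{p:flat}
Let $p\ge2$ be an integer, $d=2p-2$ and $U(x)=\sum_{i=1}^dx_i^{2p}$, and start the
runs as in \textup{(I)}. For $\epsilon,\delta\in(0,1/2]$, the infimum of~$N\tau$ over
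all parameters with $T_1\ge1$ that give accuracy~$\delta$ lies between two constant
multiples of $\delta^{-2}\epsilon^{-(1-1/p)}$.
\end{proposition}

The only new ingredient in Theorem~\ref{t:analytic} is the following lemma.

\begin{lemma}\label{l:analytic}
Under the hypotheses of Theorem~\ref{t:analytic}, the potential~$U$ has a
$(\lambda,\theta,\omega)$-dilation field with $\theta\in(0,1)$, $u_0\le1/e$ and
$\omega(s)=C/\log(1/s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:analytic}]
Let $\ell=L/K$, so that $\epsilon/\epsilon_k=e^{-(K+1-k)\ell}$. For the
times~\eqref{e:times},
\begin{equation}\label{e:times-sum}
  \sum_{k=2}^K\frac{\ell^2\epsilon_k^{\theta-1}}{T_k}
  =\epsilon^{1-\theta}\sum_{k=2}^KT_k
  =\sum_{k=2}^K\ell\Bigl(\frac\epsilon{\epsilon_k}\Bigr)^{(1-\theta)/2}
  \le\frac2{1-\theta}.
\end{equation}
Thus $\tau\le C\epsilon^{\theta-1}$, and the sum in~\eqref{e:V} is bounded. By
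Lemma~\ref{l:analytic}, the integral in~\eqref{e:V} is at most $C\log(1+L)$. So
$\cV\le C(1+L)^C$, and Lemma~\ref{l:many-runs} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{l:analytic}}\label{ss:analytic}
We use Hironaka's theorem~\cite{Hironaka64} in the form
of~\cite[Theorem~2.3]{Watanabe09}. \emph{Let~$U$ be real analytic and nonconstant
near a point~$x_0$ with $U(x_0)=0$. Then there are a neighborhood~$O$ of~$x_0$, a real
analytic $d$-manifold~$\tilde O$, and a proper analytic map $g\colon\tilde O\to O$
that restricts to a diffeomorphism from $\{U\circ g\ne0\}$ onto $O\cap\{U\ne0\}$.
Every zero of $U\circ g$ is the origin of a chart in which}
\begin{equation}\label{e:monomial}
  \abs{U\circ g(y)}=\prod_{i=1}^d\abs{y_i}^{k_i},\qquad
  \det Dg(y)=b(y)\prod_{i=1}^dy_i^{n_i},
\end{equation}
\emph{where the $k_i,n_i$ are nonnegative integers and~$b$ is analytic and nowhere
zero.}

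By analyticity the interior of~$\cM$ is both open and closed in~$\R^d$, so it is
empty. Hence the theorem applies at every point of~$\cM$, and~$\cM$ is a null set.
Cover~$\cM$ by finitely many neighborhoods~$O$, and take smooth functions with compact
supports in them that add up to~$1$ near~$\cM$. By properness, the zeros of $U\circ g$
lying over each support can be covered by finitely many charts as
in~\eqref{e:monomial}. We take these charts to be cubes contained in $(-1,1)^d$, on
whose closures~$g$ and~$\log\abs b$ are smooth. Multiplying by partitions of unity
subordinate to the charts, we obtain finitely many maps~$g_\alpha$, charts~$Q_\alpha$
and nonnegative functions $\phi_\alpha\in C_c^\infty(Q_\alpha)$ with
\begin{equation}\label{e:partition}
  \sum_\alpha\phi_\alpha\circ g_\alpha^{-1}=1\quad\text{on }\{0<U<u_0\}
\end{equation}
for some small $u_0\le1/e$. Here each term is extended by zero.

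Over all charts and all~$i$ with $k_i>0$, let~$\lambda$ be the minimum of
$(n_i+1)/k_i$, and let~$\bar k$ be the maximum of~$k_i$. The~$k_i$ are even since
$U\ge0$, so $\theta=1/(d\bar k)$ lies in~$(0,1)$. For a chart and an index that
attain~$\lambda$, the part of the chart where $\abs{y_i}^{k_i}\le\epsilon$ is mapped
into $\{U\le\epsilon\}$. By~\eqref{e:monomial} its image has volume at least
$c\epsilon^\lambda$, which proves~\eqref{e:Zlower}.

Now work in one chart. Write~$U$ for $U\circ g$, and let~$i$ and~$j$ range over the
indices with a positive exponent in the first monomial of~\eqref{e:monomial}. Where
$U>0$, the numbers $\sigma_i=k_i\log\abs{y_i}/\log U$ are nonnegative and add up
to~$1$. Define
\[
  \chi_i=\frac{(\sigma_i-\frac1{2d})_+^2}{\sum_j(\sigma_j-\frac1{2d})_+^2},\qquad
  \tilde v=\sum_i\chi_i\,\frac{y_i}{k_i}\,\partial_{y_i}.
\]
The denominator is at least $1/(4d^2)$, so the~$\chi_i$ are~$C^1$ functions
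of~$\sigma$ with bounded derivatives. Since $\sum_i\chi_i=1$, we have
$\tilde v\cdot\nabla U=U$. If $\chi_i\ne0$, then
$\abs{y_i}=U^{\sigma_i/k_i}\le U^{\theta/2}$, and so $\abs{\tilde v}\le CU^{\theta/2}$.
Moreover, $y_i\partial_i\sigma_j=k_i(\delta_{ij}-\sigma_j)/\log U$, which gives
$\abs{y_i\partial_i\chi_i}\le C/\log(1/U)$. Therefore, on $\{0<U<u_0\}$, the divergence
of~$\phi\tilde v$ with respect to the measure $\abs{\det Dg}\,dy$ equals
\[
  \phi\sum_i\chi_i\frac{n_i+1}{k_i}+\phi\sum_i\frac{y_i}{k_i}\partial_i\chi_i
  +\tilde v\cdot\bigl(\nabla\phi+\phi\nabla\log\abs b\bigr)
  \ge\lambda\phi-\frac C{\log(1/U)} .
\]

Let~$v$ be the sum over~$\alpha$ of the push-forwards of $\phi_\alpha\tilde v_\alpha$
by~$g_\alpha$. It is a~$C^1$ field on $\{0<U<u_0\}$. The maps~$g_\alpha$ have bounded
derivatives on the charts, and off the zero set they are diffeomorphisms that carry
$\abs{\det Dg_\alpha}\,dy$ to Lebesgue measure. By~\eqref{e:partition}, we conclude
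that
\[
  v\cdot\nabla U=U,\qquad \dv v\ge\lambda-\frac C{\log(1/U)},\qquad
  \abs v^2\le CU^\theta . \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{p:flat}}\label{ss:flat}
The field $v=x/(2p)$ is a dilation field with $\lambda=d/(2p)$, $\theta=1/p$ and
$\omega=0$. With the parameters~\eqref{e:schedule} and~\eqref{e:times}, the
bound~\eqref{e:times-sum} gives $\cV\le C$ and $\tau\le C\epsilon^{-(1-1/p)}$. The
upper bound thus follows from Lemma~\ref{l:many-runs}.

For the lower bound, consider any schedule. The coordinates of the
process~\eqref{e:sde} are independent and identically distributed. Let $\Phi(x,t)$ be
the probability that the first one lies in $[-x,x]$ at time~$t$. The function~$\Phi$
is continuous, and $\Phi(x,0)\le A_0x$ with~$A_0$ depending only on~$p$. Between the
jumps of~$\beta$ it is smooth, and the Fokker--Planck equation gives
\[
  \partial_t\Phi=\beta^{-1}\partial_x^2\Phi+2p\,x^{2p-1}\partial_x\Phi .
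\]
Define~$A(t)$ by $A(t)^d=A_0^d+2pd\,t$, so that $A'=2pA^{1-d}$. As $d=2p-2$, the
function $A(t)x$ is a supersolution in the region $0\le x\le1/A(t)$, whatever~$\beta$
is. It dominates~$\Phi$ at $t=0$, at $x=0$ and at $x=1/A(t)$. The maximum principle,
applied successively on the intervals where~$\beta$ is constant, gives
$\Phi(x,t)\le A(t)x$ in this region. Outside the region the same bound is trivial.
Since $\tau\ge1$, it follows that
\[
  \P\bigl(X_K\in[-r,r]^d\bigr)\le(A(\tau)r)^d\le C\tau r^d .
\]
Take $r=R\epsilon^{1/(2p)}$, where~$R$ is chosen so that
$\pi_\epsilon([-r,r]^d)=\pi_1([-R,R]^d)\ge3/4$. If~$\mu_N$ has accuracy $\delta\le1/2$,
then $\E\,\mu_N([-r,r]^d)\ge1/4$. By~\eqref{e:cs} and Lemma~\ref{l:ess},
\[
  \frac1{16}\le qN\cdot C\tau r^d\le C\delta^2N\tau\,\epsilon^{1-1/p},
\]
which is the desired lower bound.\qed

\appendix
\section{Deferred proofs}\label{s:appendix}

It remains to prove Lemmas~\ref{l:mixing} and~\ref{l:bismut}. Both are standard.

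\begin{proof}[Proof of Lemma~\ref{l:mixing}]
By~\cite[Corollary~1.6]{BBCG08}, a probability measure proportional to~$e^{-U}$
satisfies a Poincar\'e inequality if~$U$ is~$C^2$ and bounded below, and
$a\abs{\nabla U}^2-\Delta U\ge c>0$ outside a compact set for some $a\in(0,1)$.
Assumption~\ref{a:infinity} is this condition with $a=1/2$, so the first claim holds.

The same assumption shows that $V=\frac14\abs{\nabla U}^2-\frac12\Delta U$ is bounded
below. By Girsanov's theorem and It\^o's formula, for $f\ge0$,
\[
  P_1^1f(x)=e^{U(x)/2}\,
  \E\Bigl[e^{-\int_0^1V(x+\sqrt2B_s)\,ds}\,(e^{-U/2}f)(x+\sqrt2B_1)\Bigr].
\]
The Gaussian density is square integrable, so
$\abs{P_1^1f(x)}\le Ce^{U(x)/2}\norm f_{L^2(\pi_1)}$ for every $f\in L^2(\pi_1)$.
Applying this to $P_1^{t-1}f-\ip{f,\pi_1}$ gives
\[
  \abs{P_1^tf(x)-\ip{f,\pi_1}}\le Ce^{U(x)/2-\Lambda t}\norm f_{L^2(\pi_1)},
\]
and the second claim follows by duality.
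\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bismut}]
The process $X+\psi z$ solves~\eqref{e:sde} with~$dB$ replaced by
$dB+\alpha^z\,dt$, where
\[
  \alpha^z=\sqrt{\beta/2}\,\bigl(\psi'z+\nabla U(X+\psi z)-\nabla U(X)\bigr).
\]
This drift is adapted, is bounded by a constant times~$\abs z$, and vanishes outside
the support of~$\psi$. Let
$\mathcal Z^z=\exp(-\int\alpha^z\cdot dB-\frac12\int\abs{\alpha^z}^2\,dt)$. By
Girsanov's theorem and uniqueness for~\eqref{e:sde},
\[
  \E[\Phi\,\Psi(X+\psi z)\,\mathcal Z^z]=\E[\Phi\,\Psi(X)]
\]
for every bounded $\cF_s$-measurable~$\Phi$. Since~$D^2U$ is bounded and continuous,
$z\mapsto\mathcal Z^z$ is differentiable at~$0$ in~$L^2(\P)$, with
gradient~$-H_\psi$. Since~$X(t)$ has finite moments, $z\mapsto\Psi(X+\psi z)$ is
differentiable at~$0$ in~$L^2(\P)$ as well. Differentiating the identity at $z=0$
proves the lemma.
\end{proof}

\end{document}
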